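\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{On the Mori Dream Spaces defined by a family of negative curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

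\begin{abstract}
Let $X$ be the blowup at a general point of a weighted projective plane, or of any projective toric surface of Picard number one. For each $m$, Gonz\'alez Anaya, Gonz\'alez and Karu constructed a curve of multiplicity $m$ that is negative in many such surfaces. They showed that the Cox ring is finitely generated for some of these surfaces and not for others. For every $m\geq 2$ we decide finite generation for all $X$ in which this curve is negative.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, the base field $k$ is algebraically closed and has characteristic zero.

A normal projective variety with finitely generated Cox ring is called a Mori Dream Space, or MDS \cite{HuKeel}. A rational triangle $\Delta\subset\RR^2$ defines a toric surface $X_\Delta$ of Picard number one, and every weighted projective plane arises in this way. We consider the blowup
\[ \pi\colon X=\Bl_{t_0}X_\Delta\to X_\Delta,\qquad t_0=(1,1),\]
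with exceptional curve $E$. An irreducible curve $C\neq E$ with $C\cdot C\leq0$ is called negative. If $X$ contains a negative curve $C$, then $X$ is a MDS if and only if some nonempty curve in $X$ is disjoint from $C$. This criterion is due to Cutkosky \cite{Cutkosky}; see \cite[Lemma~2.1]{GGK1} for general $\Delta$.

For $C\cdot E=1$, the existence of such a curve was decided by Inagawa and Kurano \cite{InagawaKurano}, and by Kurano \cite{Kurano1} when $C\cdot C=0$. For higher multiplicity, Gonz\'alez Anaya, Gonz\'alez and Karu \cite{GGK1} extended examples of Srinivasan \cite{Srinivasan} and of Kurano and Nishida \cite{KuranoNishida}. They showed that, up to a scalar, there is a unique irreducible polynomial $\xi_m$ that has multiplicity $m$ at $t_0$ and whose Newton polygon is the triangle $\Pi$ with vertices
\[ A=(0,0),\qquad B=(m-1,0),\qquad Q=(m,m+1).\]
After scaling and translating $\Delta$, we may assume that it is circumscribed about $\Pi$. This means that $\Delta$ contains $\Pi$ and each of its sides meets $\Pi$. The curve $C\subset X$ defined by $\xi_m$ is then negative exactly when $\Area(\Delta)\leq m^2/2$. These triangles depend on three parameters.

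The main theorems of \cite{GGK1} say that $X$ is a MDS when $AQ$ is a side of $\Delta$, and that $X$ is not a MDS for certain triangles with vertices $(-\alpha,0)$, $(m-1+\beta,0)$, $Q$. All triangles of the latter shape were classified in \cite{GGK2,GGK3}. In \cite{GGK4} the same authors studied triangles with a horizontal side. These form a diamond-shaped region in the plane of slopes. They determined the MDS property in the upper half of this diamond and found some MDS in the lower half.

We complete the classification for every $m\geq2$ and every triangle. By a \emph{symmetry} we mean an affine automorphism of $\ZZ^2$ that preserves $\Pi$. By the uniqueness of $\xi_m$, it also preserves $C$. The map $(x,y)\mapsto(m-1-x+y,y)$ is a symmetry exchanging $A$ and $B$. When $m=2$, every permutation of $A,B,Q$ comes from a symmetry.

One family of triangles has to be treated separately. For rational $\sigma>0$ and $\tau>-1$, let $\Delta(\sigma,\tau)$ be the triangle whose base lies on the $x$-axis and whose left and right sides pass through $A$ and $Q$, with respective slopes
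\[ \frac{(m+1)\sigma+m}{m\sigma+m-1}\qquad\text{and}\qquad m+1+\frac1{\tau+1}.\]

\begin{theorem}\label{thm-main1}
Let $m\geq2$, and let $\Delta$ be a rational triangle of area $\leq m^2/2$ circumscribed about $\Pi$. Assume that no symmetry takes $\Delta$ to a triangle $\Delta(\sigma,\tau)$. Then $X$ is a MDS if and only if, after applying a symmetry, one of the following holds:
\begin{enumerate}
\item $AQ$ is a side of $\Delta$.
\item $AB$ is a side of $\Delta$.
\item $\Delta$ has vertices $(-\alpha,0)$, $(m-1+\beta,0)$, $Q$, where $0\leq\alpha,\beta\leq\frac1{m+2}$.
\end{enumerate}
\end{theorem}

The sufficiency of these conditions is known or immediate. The content of the theorem is that there are no other cases. For the remaining triangles the answer is a staircase together with a few half-lines. Put
\[ N=m^2+m-1.\]

\begin{theorem}\label{thm-main2}
Let $m\geq2$, and let $\Delta=\Delta(\sigma,\tau)$ have area $\leq m^2/2$. Then $X$ is a MDS if and only if $(\sigma,\tau)$ lies in a quadrant $\{\sigma\geq\sigma_0,\ \tau\geq\tau_0\}$ whose corner $(\sigma_0,\tau_0)$ is one of
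\[\renewcommand{\arraystretch}{1.45}
\begin{array}{lll}
\mathrm{(Q1)}& \big(1,\frac m{m-1}\big) & \text{if } m\geq3,\\
\mathrm{(Q1')}& \big(1,\frac52\big),\ \big(\frac{12}{11},\frac73\big),\ \big(\frac98,2\big) & \text{if } m=2,\\
\mathrm{(Q2)}& \big(1+\frac1m,\,1\big),&\\
\mathrm{(Q3)}& \big(c,\frac1c\big) & \text{for } c=2,\ldots,m-1,\\
\mathrm{(Q4)}& \big(m+\frac cN,\ \frac{m+1}{mN-m-1+c}\big) & \text{for } c=0,\ldots,m,\\
\mathrm{(Q5)}& \big(m+\frac cm,\ \frac1{m^2-1+c}\big) & \text{for } c=1,\ldots,m,\\
\mathrm{(Q6)}& \big(m+1+\frac1m,\ \frac1{(m+1)N-1}\big),&\\
\mathrm{(Q7)}& \big(m+1+\frac{m+1}N,\ 0\big),&
\end{array}\]
or on a half-line $\{\sigma\geq\sigma_0,\ \tau=\tau_0\}$ whose endpoint $(\sigma_0,\tau_0)$ is one of
\[\renewcommand{\arraystretch}{1.45}
\begin{array}{lll}
\mathrm{(L1)}& (1,1) & \text{if $m$ is even},\\
\mathrm{(L2)}& (1,2),\ \big(1,\frac73\big) & \text{if } m=2,\\
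\mathrm{(L3)}& (m,0),\ \big(m,\frac1{m^2-1}\big),&\\
\mathrm{(L4)}& \big(m+1+\frac1m,\ \frac1{(m+1)N}\big).&
\end{array}\]
\end{theorem}

The triangles with $\tau\leq0$ belong to the half of the diamond treated in \cite{GGK4}.

\begin{example}
Let $m=2$. The pair $(2,\frac37)$ gives $\PP(8,37,105)$, whose blowup is a MDS. The pairs $(2,\frac5{12})$ and $(1,\frac{22}9)$ give $\PP(8,63,179)$ and $\PP(5,102,151)$, whose blowups are not. A non-MDS with smallest weight $5$ and a negative curve of multiplicity $7$ was found by Kurano \cite{Kurano2}.
\end{example}

\begin{remark}
As recorded in \cite{GGK3}, $\xi_2$ defines the only negative curve of multiplicity two, up to automorphisms of the torus. The two theorems thus settle the case $C\cdot E=2$. For $m\geq3$ there are other negative curves, which we do not treat.
\end{remark}

Theorem~\ref{thm-main1} follows from a first order computation along $C$. For Theorem~\ref{thm-main2} we adapt the method of \cite{InagawaKurano}. It restricts a line bundle to the thickenings of $C$ and compares the functions coming from the two torus fixed points on $C$. In our case there are nonzero obstruction groups in which the obstruction nevertheless vanishes. We therefore construct approximate trivializations explicitly, starting from curves found in \cite{GGK3,GGK4}.

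\section{Preliminaries about Newton polygons and the negative curve.}

We fix $m\geq2$ and write $\xi=\xi_m$, $f=1-xy$ and $h=1-y$. By \cite[Proposition~3.1]{GGK1},
\begin{gather}
\xi_m=(-1)^mx^my^{m+1}+\sum_{0\leq j\leq i\leq m-1}(-1)^j\binom{m+1}jx^iy^j,\label{eq-xi}\\
\xi_{m+1}=f\xi+x^mh^{m+1}=xh\xi+f^{m+1}.\label{eq-rec}
\end{gather}

For $z=(i,j)\in\ZZ^2$ we write $\chi^z=x^iy^j$. A \emph{term} is a nonzero scalar multiple of some $\chi^z$. Let $v$ be a linear function on $\RR^2$ and $\zeta$ a Laurent polynomial. The weight $v(\zeta)$ is the minimum of $v$ on the support of $\zeta$, and the $v$-initial form of $\zeta$ is the sum of the terms attaining this minimum. Both notions extend to rational functions.

\subsection{A neighbourhood of the curve.}\label{sec-nbhd}

The inner normals of $AQ$, $BQ$ and $AB$ are
\[ n_1=(m+1,-m),\qquad n_2=(-m-1,1),\qquad n_3=(0,1).\]
Take the toric surface whose fan has these three rays and no two-dimensional cones, and let $Y$ be its blowup at $t_0$. Let $D_1,D_2,D_3\subset Y$ be the boundary divisors. The curve in $Y$ defined by $\xi$ is complete, and we call it $C$ again. Its intersection numbers with $D_1,D_2,D_3,E$ are $1,1,m-1,m$. The words ``near $C$'' refer to $Y$ unless we say otherwise.

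Let $\zeta$ be a Laurent polynomial not divisible by $\xi$, with multiplicity $\mu$ at $t_0$. Since $\dv(\zeta)\cdot C=0$, the curve of $\zeta$ in $Y$ misses $C$ if and only if
\begin{equation}\label{eq-disjoint}
m\mu+n_1(\zeta)+n_2(\zeta)+(m-1)n_3(\zeta)=0.
\end{equation}
This holds for $f$, $h$ and $\xi_{m+1}$. Define
\[ s=\frac{xh}f,\qquad a=\frac{\xi}{f^m},\qquad b=-sa,\qquad W=\frac{x^mh^{m+1}}{f^{m+1}}.\]
Then $x=s^{m+1}/W$, and \eqref{eq-rec} gives
\[ W=1-a-b,\qquad 1-b=\xi_{m+1}/f^{m+1}.\]
Near $C$ we have
\[ \dv(s)=D_1-D_2,\qquad \dv(a)=C+D_2,\qquad \dv(b)=C+D_1.\]
Thus $s$ identifies $C$ with $\PP^1$. The function $W$ is a coordinate on $D_1$ and on $D_2$. It restricts to $(-1)^{m+1}x^my^{m+1}$ on $D_1$ and to $(-1)^{m+1}x^{-1}y^{-m-1}$ on $D_2$.

Let $Z\neq0$ be regular near $C$, with order $n$ along $C$. The restriction of $Z/a^n$ to $C$ is a polynomial in $s$ of degree at most $n-n_2(Z)$, divisible by $s^{n_1(Z)}$. So, up to higher order along $C$, the function $Z$ equals a unique \emph{leading form}
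\begin{equation}\label{eq-leading}
\sum c_{ij}a^ib^j,\qquad i+j=n,\quad i\geq n_2(Z),\quad j\geq n_1(Z).
\end{equation}
In particular $n\geq n_1(Z)+n_2(Z)$. Moreover, the $n_1$- and $n_2$-initial forms of $Z$ vanish to order at least $n$ at $W=1$.

\subsection{Disjoint curves.}\label{sec-disjoint}

There is a natural morphism $Y\to X$. Suppose that $D\subset X$ is a curve disjoint from $C$. Since $E$ and the toric boundary divisors all meet $C$, the curve $D$ is defined by a Laurent polynomial $\zeta$. This polynomial satisfies \eqref{eq-disjoint}.

Let $\Delta_\zeta$ be the triangle homothetic to $\Delta$ and circumscribed about the Newton polygon of $\zeta$. Suppose that $n_i$ does not span a ray of the normal fan of $\Delta$. Then $D_i$ maps to a torus fixed point, which lies on $C$ and hence not on $D$. Therefore the $n_i$-initial form of $\zeta$ is a term. Its exponent is the vertex $z_i$ of $\Delta_\zeta$ at which $n_i$ is minimal.

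\section{Proof of Theorem~\ref{thm-main1}.}

\begin{lemma}\label{lem-first}
Let $\zeta$ be a Laurent polynomial whose curve in $Y$ misses $C$ and whose $n_3$-initial form is constant. For $r=1,2$, if the $n_r$-initial form of $\zeta$ is a term, denote its exponent by $(i_r,j_r)$.
\begin{enumerate}
\item If $m\geq3$, then $i_1=0$ and $i_2=j_2$, each whenever it is defined.
\item If $m=2$ and both exponents are defined, then $i_1=j_2-i_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the multiplicity of $\zeta$ and let $\beta=n_1(\zeta)$. By \eqref{eq-disjoint}, the function $Z=\zeta/(f^\mu s^\beta)$ is a unit near $C$. After scaling, $Z=1+\lambda a+\lambda'b$ modulo functions of order two along $C$.

On $D_3$ we have $f=1$, $s=x$ and $W=x^m$, so that $Z^m=(1-a-b)^{-\beta}$. The curve $D_3$ meets $C$ transversally at the points $s=\omega$ with $\omega^m=1$, $\omega\neq1$. Comparing first order terms at these points gives
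\begin{equation}\label{eq-omega}
\lambda-\beta/m=\omega\,(\lambda'-\beta/m).
\end{equation}

Along $D_1$, the functions $y$ and $f$ have the same initial forms as $-W/s^m$ and $1$. If $(i_1,j_1)$ is defined, then $Z=W^{j_1-i_1}$ on $D_1$. Hence $\lambda=i_1-j_1$ and $\lambda-\beta/m=-i_1/m$.

Along $D_2$, the functions $y$ and $f$ have the same initial forms as $-1/s$ and $s^m/W$. If $(i_2,j_2)$ is defined, then $Z=W^{\mu-i_2}$ on $D_2$. Hence $\lambda'=i_2-\mu$, and \eqref{eq-disjoint} gives $\lambda'-\beta/m=(j_2-i_2)/m$.

For $m\geq3$ there are at least two values of $\omega$, so both sides of \eqref{eq-omega} vanish. For $m=2$ take $\omega=-1$.
\end{proof}

In the rest of this section, $\Delta$ is circumscribed about $\Pi$ and has area at most $m^2/2$.

\begin{lemma}\label{lem-vertical}
No side of $\Delta$ is vertical or has slope $1$.
\end{lemma}

\begin{proof}
By symmetry it is enough to exclude a vertical side. Let $L$ be its length, and let $w\geq m$ be the horizontal width of $\Delta$. The vertical chord of $\Pi$ through $B$ has length $(m^2-1)/m$, and its distance from the side is at least $1$. Hence $L(w-1)/w\geq(m^2-1)/m$, and
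\[ 2\Area(\Delta)=Lw\geq\frac{m^2-1}m\cdot\frac{w^2}{w-1}\geq m(m+1).\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-base}
If $X$ is a MDS, then after applying a symmetry, either $AQ$ is a side of $\Delta$ or $AB$ is contained in a side of $\Delta$.
\end{lemma}

\begin{proof}
Take $\zeta$ as in Section~\ref{sec-disjoint}. We may assume that $n_3$ does not span a ray of the fan, and that $z_3=0$.

Let $m\geq3$. By Lemmas~\ref{lem-first} and~\ref{lem-vertical}, each of $n_1,n_2$ either spans a ray or lies in the interior of the maximal cone containing $n_3$. The three vectors do not lie in one cone, so by symmetry we may assume that $n_1$ spans a ray. If $n_2$ does not, then the other two sides pass through $A$ and $Q$, and $AQ$ is a side. If $n_2$ does, then $Q$ is a vertex and the opposite side passes through $A$ or $B$. So $AQ$ or $BQ$ is a side.

Let $m=2$. By symmetry we may assume that no $n_i$ spans a ray, and we derive a contradiction. The three vertices $z_i$ are not all equal. If two are equal, we may assume that $z_2=z_3$. Lemma~\ref{lem-first} then makes the side $z_1z_3$ vertical, which is impossible.

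So the $z_i$ are distinct, and we now use the same letters for the corresponding vertices of $\Delta$. The points $A,B,Q$ lie on $z_3z_1$, $z_3z_2$, $z_1z_2$ respectively. Write
\[ z_3=(x_0,-y_0),\qquad z_1-z_3=\kappa(A-z_3),\qquad z_2-z_3=\kappa'(B-z_3).\]
The area bound gives $0<y_0\leq1$. Lemma~\ref{lem-first} gives $\kappa x_0=\kappa'(1-x_0-y_0)$. Hence $x_0$ and $1-x_0-y_0$ are both nonnegative. We have $Q-z_3=r(A-z_3)+r'(B-z_3)$, where
\[ r=2+\frac{3(1-x_0-y_0)}{y_0}\geq2,\qquad r'=2+\frac{3x_0}{y_0}\geq2.\]
Since $r/\kappa+r'/\kappa'=1$, we get $\kappa\kappa'\geq4rr'\geq4(r+r')$. Thus $2\Area(\Delta)=\kappa\kappa'y_0\geq4(3+y_0)>4$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-steep}
Suppose that the base of $\Delta$ contains $AB$, the left side is not parallel to $AQ$, and the right side has slope greater than $m+2$. Then $X$ is not a MDS.
\end{lemma}

\begin{proof}
Suppose that $\zeta$ exists as in Section~\ref{sec-disjoint}. Normalize it so that $z_2=0$, and write $z_1=(q,p)$. Then $q\neq0$ by Lemma~\ref{lem-vertical}, and $m$ divides $q$ by \eqref{eq-disjoint}. The function
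\begin{equation}\label{eq-Z}
Z=\zeta\,h^{-p}\,(\xi_{m+1}/x^m)^{q/m}
\end{equation}
is a unit near $C$ and is constant on $D_1\cup C\cup D_2$. Scale it so that this constant is $1$. By \eqref{eq-leading}, $Z-1$ has order at least two along $C$.

The only monomial of $n_2$-weight one that can occur in $\zeta$ or $h$ is $y$. In $\xi_{m+1}/x^m$ the monomial $xy^{m+2}$ also occurs. So the $n_2$-initial form of $Z-1$ is $y(c+c'xy^{m+1})$ with $c'\neq0$. This has no double zero at $W=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main1}]
If $AQ$ is a side of $\Delta$, then $X$ is a MDS by \cite[Theorem~1.2]{GGK1}. By Lemma~\ref{lem-base}, it remains to consider triangles whose base contains $AB$ and which have neither $AQ$ nor $BQ$ as a side. Let $u$ and $v$ be the inverse slopes of the left and right sides. There are three cases.

Suppose that $AB$ is a side. Then $u\leq\frac m{m+1}$, $v\geq\frac1{m+1}$ and $u-v\geq(m-1)^2/m^2$. These imply $u>\frac{m-1}m$ and $v<\frac1m$. So the triangle $\Delta_{\xi_{m-1}}$ has top vertex $(m-1,m)$ and height $m$. The curve of $\xi_{m-1}$ therefore has intersection number $(m-1)m-m(m-1)=0$ with $C$, and $X$ is a MDS.

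Suppose that the vertices are $(-\alpha,0)$, $(m-1+\beta,0)$, $Q$ with $\alpha,\beta>0$. The area bound reads $\alpha+\beta\leq\frac1{m+1}$. If $\alpha,\beta\leq\frac1{m+2}$, then $\Delta_{\xi_{m+1}}$ has base $[0,m]$. The curve of $\xi_{m+1}$ then has intersection number zero with $C$, and $X$ is a MDS. Otherwise Lemma~\ref{lem-steep} applies, possibly after a symmetry.

In the last case we may assume by symmetry that the left side meets $\Pi$ only at $A$ and the right side only at $Q$. Then $u<\frac m{m+1}$, $v<\frac1{m+1}$, and the area bound reads
\[ u\geq v+\big(m-(m+1)v\big)^2/m^2.\]
The right hand side is decreasing for $v\leq\frac1{m+1}$. It equals $1$ at $v=0$ and exceeds $\frac{m-1}m$ at $v=\frac1{m+1}$. Hence $v>0$ and $u>\frac{m-1}m$. This says that $\Delta=\Delta(\sigma,\tau)$ with $\sigma>0$ and $\tau>-1$, which was excluded.
\end{proof}

\section{The method of Inagawa and Kurano.}

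From now on $\Delta=\Delta(\sigma,\tau)$. Lemma~\ref{lem-steep} proves Theorem~\ref{thm-main2} for $\tau<0$, so we assume $\tau\geq0$. We call $(\sigma,\tau)$ \emph{good} if $X$ contains a nonempty curve disjoint from $C$. The area bound will not be used again.

\subsection{Frames.}

The left and right sides of $\Delta$ have inner normals
\[ u_\sigma=\sigma n_1+(m,1-m),\qquad w_\tau=\tau n_2+(-m-2,1).\]
We also use $w_\rho$ for other values $\rho\geq-1$. Write lattice points as
\[ [j,l]=j(1,1)-l(m,m+1),\]
and call $j=n_1[j,l]$ the \emph{level}. Then $u_\sigma[j,l]=(\sigma+1)j-l$ and $w_\rho[j,l]=M_\rho(l-\theta_\rho j)$, where
\[ M_\rho=N+(m^2-1)\rho,\qquad \theta_\rho=\frac{m+1+m\rho}{M_\rho}=\frac1m+\frac{1+\rho}{mM_\rho}.\]
The number $\theta_\rho$ increases with $\rho$, and
\[ \theta_{-1}=\frac1m,\qquad\theta_0=\frac{m+1}N,\qquad\theta_\rho<\frac m{m^2-1}.\]

Consider the cones
\[ K_1(\sigma,\rho)=\{u_\sigma\geq0,\ w_\rho\geq0\},\qquad K_2(\tau)=\{w_\tau\geq0,\ n_3\geq0\}.\]
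Let $\cO_1(\sigma,\rho)$ and $\cO_2(\tau)$ be their semigroup algebras, localized at the ideal of the nonconstant monomials. We expand elements of these rings as power series in monomials. A Laurent polynomial times a unit lies in one of these rings exactly when both weights defining the cone are nonnegative on it.

The rings $\cO_1(\sigma,\tau)$ and $\cO_2(\tau)$ are the local rings of $X$ at the torus fixed points $P_1$ and $P_2$ to which $D_1$ and $D_2$ map. The morphism $Y\to X$ is an isomorphism along the rest of $C$.

A \emph{frame} is a rational function $\zeta$ with the following three properties:
\begin{enumerate}
\item Near $C$, the divisor of $\zeta$ is supported on $E\cup D_1$.
\item The $n_2$-initial form of $\zeta$ is constant.
\item The $n_1$-initial form of $\zeta$ is a term $c\chi^e$.
\end{enumerate}
We write $e(\zeta)=e$ and $\bar\zeta=\zeta/(c\chi^e)$. The order of $\zeta$ along $E$ is $\mu=-n_1(e)/m$. Frames form a group under multiplication, and $e$ is a homomorphism. For example, $h$ and $\xi_{m+1}/x^m$ are frames with $e=(0,1)$ and $e=(-m,0)$. Both are units in $\cO_2(\tau)$.

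A frame has \emph{type} $(\sigma,\tau,\rho)$ if $\zeta$ is a unit in $\cO_2(\tau)$ and $\bar\zeta$ is a unit in $\cO_1(\sigma,\rho)$. This remains true when $\sigma$ or $\tau$ is increased or $\rho$ is decreased.

\begin{lemma}\label{lem-good}
The pair $(\sigma,\tau)$ is good if and only if some Laurent polynomial $\zeta$ is a frame of type $(\sigma,\tau,\rho)$, for some $\rho$, with $e(\zeta)\neq0$ and $w_\tau(e(\zeta))=0$. Such a $\zeta$ has type $(\sigma,\tau,\tau)$. In particular, a good pair stays good when $\sigma$ is increased.
\end{lemma}

\begin{proof}
Given a disjoint curve, take $\zeta$ as in Section~\ref{sec-disjoint} with $z_2=0$. Conversely, let $\zeta$ be as in the statement. Then $w_\tau(\bar\zeta)=w_\tau(\zeta)=0$, so $\zeta$ has type $(\sigma,\tau,\tau)$. Its curve misses $P_1$, $P_2$ and the rest of $C$.
\end{proof}

\subsection{Overlaps and gaps.}

Define
\[ \phi_1^\rho(j)=\fl{\sigma j}-\ce{\theta_\rho j},\qquad \phi_2(i)=\fl{\tau i}+\Big\lfloor\frac i{m+1}\Big\rfloor.\]
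The cone $K_1(\sigma,\rho)$ has $j+\phi_1^\rho(j)+1$ lattice points of level $j$. The cone $K_2(\tau)$ has $i+\phi_2(i)+1$ lattice points of $n_2$-weight $i$. Both counts are nondecreasing, because the cones contain $[1,1]$ and $(0,1)$ respectively.

A pair $(i,j)$ of nonnegative integers is a \emph{$\rho$-overlap} if $i\leq\phi_1^\rho(j)$ and $j\leq\phi_2(i)$. It is a \emph{gap} if $i>\phi_1^\tau(j)$ and $j>\phi_2(i)$. In both cases we call $j$ its level.

\begin{lemma}\label{lem-overlap}
Let $0\neq Z\in\cO_1(\sigma,\rho)\cap\cO_2(\tau)$ be regular near $C$, with order $n$ along $C$. Then
\[ n\leq j+\phi_1^\rho(j)\ \text{ for } j\geq n_1(Z),\qquad n\leq i+\phi_2(i)\ \text{ for } i\geq n_2(Z).\]
Consequently $(n_2(Z),n_1(Z))$ is a $\rho$-overlap, and so is the exponent of every monomial in the leading form of $Z$.
\end{lemma}

\begin{proof}
The $n_1$-initial form of $Z$ is supported on the lattice points of level $n_1(Z)$ in $K_1(\sigma,\rho)$. It vanishes to order at least $n$ at $W=1$, so there are at least $n+1$ such points. The same argument applies to $n_2$. Now use \eqref{eq-leading}.
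\end{proof}

Let $z\neq0$ be a lattice point of $K_1(\sigma,\rho)$ that is \emph{indecomposable}, that is, not a sum of two nonzero lattice points of this cone. Let $c_z(\zeta)$ be the coefficient of $\chi^z$ in $\bar\zeta$. Then $c_z(\zeta\zeta')=c_z(\zeta)+c_z(\zeta')$ for frames of type $(\sigma,\tau,\rho)$.

\begin{lemma}\label{lem-obstruction}
Let $\rho<\tau$, and let $z\in K_1(\sigma,\rho)\setminus K_1(\sigma,\tau)$ be indecomposable, of level $J$. Let $\zeta_0$ be a frame of type $(\sigma,\tau,\rho)$ with $w_\tau(e(\zeta_0))=0$ and $c_z(\zeta_0)\neq0$. If $(\sigma,\tau)$ is good, then there is a function as in Lemma~\ref{lem-overlap} that vanishes on $C\cup D_1$ and whose expansion contains $\chi^z$. In particular, there is a $\rho$-overlap with $1\leq j\leq J$.
\end{lemma}

\begin{proof}
Take $\zeta$ from Lemma~\ref{lem-good}. Then $c_z(\zeta)=0$. Choose integers $r\neq0$ and $r'$ such that $Z=\zeta_0^r\zeta^{r'}$ has $e(Z)=0$. Then $Z$ is a unit near $C$, and $c_z(Z)=rc_z(\zeta_0)\neq0$. The required function is $\bar Z-1$.
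\end{proof}

The last step of the next proof is that of \cite[Theorem~3.2]{InagawaKurano}.

\begin{proposition}\label{prop-lift}
Let $\sigma\geq1$ and $J\geq1$. Let $\zeta_0$ be a frame that is a unit in $\cO_2(\tau)$, has $w_\tau(e(\zeta_0))=0$, and has order $\mu=mn>0$ along $E$, where $n$ is an integer. Assume that $n_1(\bar\zeta_0-\varphi)\geq J$ for some $\varphi\in\cO_1(\sigma,\tau)$. If there is no gap $(i,j)$ with $j\geq J$ and $i+j<n$, then $(\sigma,\tau)$ is good.
\end{proposition}

\begin{proof}
Write $\cO_1=\cO_1(\sigma,\tau)$, and let $R\supset\cO_1$ be the local ring of $Y$ at $C\cap D_1$. It has parameters $a$ and $s$. The point $C\cap D_1$ is the only point of $C$ over $P_1$, and $\chi^{[1,1]}\in\cO_1$ restricts to a uniformizer there. Hence $\cO_1\to R/aR$ is surjective.

Let $0\leq d<n$ and $j\geq J$. We construct a function equal to $a^ds^j$ times a unit of $R$, in one of two ways. If $d\leq j+\phi_1^\tau(j)$, take
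\[ \chi^{[j,\ce{\theta_\tau j}]}\,(\xi/\chi^Q)^d.\]
This lies in $\cO_1$, because $\xi/\chi^Q$ has $u_\sigma=-1$ and $w_\tau=0$. Otherwise $i=d-j>\phi_1^\tau(j)\geq0$, and $j\leq\phi_2(i)$ because $(i,j)$ is not a gap. Put $l=\fl{(\tau+1)i}$ and take
\[ a^ib^jW^{-l}=\pm\,\xi^{i+j}\,x^{j-ml}\,h^{j-(m+1)l}\,f^{(m+1)(l-j)-mi}.\]
The exponent of $f$ is nonnegative, and the $w_\tau$-weight is $(\tau+1)i-l\geq0$. So this function is regular on $X$ along $C\setminus\{P_1\}$, and it vanishes on $C$.

We claim that for each $d\leq n$ we can write
\[ \bar\zeta_0=\varphi\varphi'(1+\varepsilon),\qquad\varepsilon\in a^ds^JR,\]
with $\varphi$ a unit of $\cO_1$ and $\varphi'$ a unit along $C\setminus\{P_1\}$. For $d=0$ this is the hypothesis. Suppose that it holds for some $d<n$. Let $j_0$ be the least $j\geq J$ with $d\leq j+\phi_1^\tau(j)$. We match the terms $a^ds^j$ of $\varepsilon$ with $J\leq j<j_0$ by a linear combination $\psi'$ of functions of the second kind. By the surjectivity above, we match the remainder by an $\cO_1$-multiple $\psi$ of the function of the first kind for $j_0$. Thus
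\[\varepsilon\equiv\psi+\psi'\mod a^{d+1}s^JR,\]
and $\psi'=0$ if $d=0$. Replacing $\varphi$ and $\varphi'$ by $\varphi(1+\psi)$ and $\varphi'(1+\psi')$ proves the claim for $d+1$.

Let $e=e(\zeta_0)$. Let $H'$ be the toric divisor of the triangle homothetic to $\Delta$ whose right side joins $0$ to $e$, and put $L=\pi^*H'-\mu E$. The sheaf $\cO_X(L)$ is invertible along $C$. It is generated by $\chi^e\varphi$ at $P_1$ and by $\zeta_0/\varphi'$ along $C\setminus\{P_1\}$. Up to a scalar, these generators agree on the subscheme $nC$ defined by $\cO_X(-nC)$. So they give a nowhere vanishing section of $\cO_X(L)|_{nC}$.

Since $\mu=mn$, the class of $L-nC$ is pulled back from $X_\Delta$. Every such class has $H^1=0$ by \cite[Section~3]{GGK2}. Hence the section lifts to $X$, and its zero locus is a nonempty curve disjoint from $C$.
\end{proof}

If there is no gap of level $\geq J$ at all, we may replace $\zeta_0$ by a power, so the divisibility of $\mu$ by $m$ is irrelevant. Fix a lattice point $(q,p)$ on the line $w_\tau=0$ with $q>0$ and $m\mid q$. Then
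\begin{equation}\label{eq-pq}
(m+2)q-p=\frac{q\tau}{1+\tau}.
\end{equation}
Applying the proposition to $h^p(\xi_{m+1}/x^m)^{-q/m}$ with $J=1$ shows that \emph{a pair with $\sigma\geq1$ and no gaps is good}.

\section{A family of frames.}

\subsection{Polynomial frames.}

We will use the following weights and orders along $h=0$:
\[\begin{array}{c|ccc}
 & a & b & W\\ \hline
u_\sigma & 0 & \sigma+1 & 1\\
w_\rho & \rho+1 & 0 & 1\\
\ord_h & 0 & 1 & m+1
\end{array}\]

\begin{lemma}\label{lem-plane}
Give $a$ and $b$ the degrees $m$ and $m+1$. Let $P\in k[a,b]$ have degree at most $m(m+1)r$, and assume that
\[ P(a,0)=(1-a)^{(m+1)r},\qquad P(0,b)=(1-b)^{mr},\qquad\ord_hP\geq\lambda.\]
Then $\zeta=h^{m(m+1)r-\lambda}P/W^{mr}$ lies in $k[x^{\pm1},y]$ and is a frame with $e=(mr,(m+1)^2r-\lambda)$. It has type $(\sigma,\tau,\rho)$ if
\[ u_\sigma(P)\geq(m+1)r,\qquad w_\tau(P)\geq mr,\qquad w_\rho(P)\geq(\rho+1)\big((m+1)r-\lambda\big).\]
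\end{lemma}

\begin{proof}
We have $\zeta=f^{m(m+1)r}P/(x^{m^2r}h^\lambda)$, which lies in $k[x^{\pm1},y]$. The function $P$ is a unit near $C$. It restricts to $W^{(m+1)r}$ on $D_1$ and to $W^{mr}$ on $D_2$. So $\zeta$ is a frame with the stated $e$. The last assertion follows from
\[ u_\sigma(\bar\zeta)=u_\sigma(P)-(m+1)r,\qquad w_\rho(\zeta)=w_\rho(P)-mr,\]
and $w_\rho(e)=(\rho+1)((m+1)r-\lambda)-mr$.
\end{proof}

Put $\nu=[N,m+1]=(-1,-m-2)$. For $-1<\rho\leq0$, every nonzero lattice point of $K_1(\sigma,\rho)$ has negative first coordinate. Hence $\nu$ is indecomposable in this cone.

\begin{proposition}\label{prop-g}
There are frames $g,g_1,g_2\in k[x^{\pm1},y]$ with the following properties.
\begin{enumerate}
\item $g$ has type $(m,0,0)$ and $e(g)=(m,m(m+2))$. Moreover $c_\nu(g)=(-1)^m$, and $x^{-1}y^{-m-1}$ does not occur in $\bar g$.
\item $g_1$ has type $(1,1,0)$ and $e(g_1)=(m,m(m+1)+\ce{m/2})$.
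\item For $m=2$, $g_2$ has type $(1,2,2)$ and $e(g_2)=(6,20)$. Its $w_2$-initial form is $1+x^3y^{10}+x^6y^{20}$.
\end{enumerate}
\end{proposition}

The polynomial $g$ defines the curve $IT(m^2-1,m)$ of \cite{GGK3}, and \eqref{eq-g} below is one of the relations proved there. The polynomial $g_1$ has the multiplicity of the non-special family of \cite{GGK4} with $K=m+2$.

\begin{proof}
(1) Apply Lemma~\ref{lem-plane} with $r=\lambda=1$ to
\[ G=\frac{W^{m+1}-(-a)^{m+1}b}{1-b}=(-a)^{m+1}+\sum_{i=0}^m(-a)^iW^{m-i}.\]
The first expression gives the restrictions to the axes and the bounds for $u_m$ and $\ord_h$. The second gives the bounds for the degree and for $w_0$. The resulting frame is $g=h^NG/W^m$, and the first expression becomes
\begin{equation}\label{eq-g}
g\,\xi_{m+1}=x^mh^{m(m+2)}-(-1)^mx^{1-m^2}\xi^{m+2}.
\end{equation}
Let $\eta_n=(-1)^nx^{-n}y^{-n-1}\xi_n$. By \eqref{eq-xi},
\[ \eta_n\equiv1+(-1)^nx^{-1}\big(y^{-n-1}-(n+1)y^{-n}+\cdots\big)\mod x^{-2},\]
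where the dots stand for higher powers of $y$. By \eqref{eq-g}, $\bar g\equiv\eta_m^{m+2}/\eta_{m+1}$ modulo $x^{-2}$. This gives the two coefficients.

(2) Define $U_{-1}=1$, $U_0=1-a$ and $U_{j+1}=WU_j-abU_{j-1}$. By induction, for $j\geq0$ the polynomial $U_j-(-a)^{j+1}$ has ordinary degree at most $j$, and
\begin{gather*}
U_j(a,0)=(1-a)^{j+1},\qquad U_j(0,b)=(1-b)^j,\qquad \ord_hU_j\geq\fl{j/2}+1,\\
u_1(U_j)\geq j+1,\qquad w_1(U_j)\geq j,\qquad w_0(U_j)\geq\ce{j/2}.
\end{gather*}
Apply Lemma~\ref{lem-plane} to $U_m$ with $r=1$ and $\lambda=\fl{m/2}+1$.

(3) We have $U_1=(1-a)^2-b=W-a+a^2$ and $U_2=WU_1-ab(1-a)$. Put
\[ T=U_2^3-ab^2U_1U_2+a^2b^4(1-a).\]
Each summand has degree at most $18$, $u_1$-weight at least $9$ and $w_2$-weight at least $6$. Write $T$ as a polynomial in $b$ and $W$. The $u_1$-initial forms of $b$ and $W$ are algebraically independent, so every monomial $b^iW^j$ of $T$ has $2i+j\geq9$. If $j\geq1$, this implies $i+3j\geq7$. Modulo $W$ we have $U_1=-ab$, $U_2=-ab^2$ and $T=a^2b^7$. Hence $\ord_hT\geq7$.

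Apply Lemma~\ref{lem-plane} with $r=3$ and $\lambda=7$. The resulting frame has the same $w_2$-initial form as $1-a/W^3+a^2/W^6$, and the initial form of $a/W^3$ is $-x^3y^{10}$.
\end{proof}

\subsection{Corrections of $h$.}

Since $\bar h=1-\chi^{[m,1]}$, the frame $h$ has type $(\sigma,\tau,\rho)$ only for $\rho=-1$. For $\sigma\geq m$ we now construct better frames with the same $e$. Write $\eta=\eta_m$ and put
\[ F=\frac{\eta^N}{y\,\bar g^{\,m}}=\pm\frac{x^{m-m^3}\xi^N}{g^m},\qquad \delta=1-\frac{h^N}g=\frac{G-W^m}G.\]
Near $C$ these equal $a^{m^2-1}b^m$ and $a$, up to units. For $\sigma\geq m$ and $\tau\geq0$ their weights are
\begin{equation}\label{eq-Fdelta}
u_\sigma(F)=m(\sigma-m),\quad w_\tau(F)=(m^2-1)\tau-1,\quad u_\sigma(\delta)\geq-1,\quad w_\tau(\delta)\geq\tau.
\end{equation}

\begin{proposition}\label{prop-H}
The following are frames with $e=(0,1)$.
\begin{enumerate}
\item $H_c=h/(1-F\delta^c)$, for an integer $c\geq0$. It has type $\big(m+\frac cm,\frac1{m^2-1+c},0\big)$. Moreover $g^m/H_0$ is a Laurent polynomial, and $c_\nu(H_0)=(-1)^mm$.
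\item $h_1=h-\eta^{m(m+2)}/\bar g^{\,m+1}$. It has type $\big(m+1+\frac1m,0,-\frac12\big)$, and $c_\nu(h_1)=(-1)^mm(m+2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The function $F\delta^c$ vanishes on $D_1\cup C\cup D_2$, so $H_c$ is a frame with $e=(0,1)$.

The restrictions of $\eta$ and $\bar g$ to $y=1$ are polynomials in $x^{-1}$ with constant term $1$. Their degrees are at most $m$ and $N$, and they vanish to these orders at $x=1$. So they equal $(1-x^{-1})^m$ and $(1-x^{-1})^N$. Hence $F=\delta=1$ on $h=0$, and therefore $g^{m+c}/H_c\in k[x^{\pm1},y]$.

Let $\sigma$ and $\tau$ be as in the stated type. By \eqref{eq-Fdelta}, the function $F\delta^c$ has $u_\sigma\geq0$, $w_\tau\geq0$ and $w_0\geq-1$. Since $u_\sigma(y)=u_\sigma(h)$ and $w_0(y)=1$, we get $1/H_c\in\cO_2(\tau)$ and $y/H_c\in\cO_1(\sigma,0)$. Both have nonzero constant term, so they are units.

Finally, $\bar H_0$ and $\bar g^{\,m}$ have the same $w_0$-initial form. So $c_\nu(H_0)=mc_\nu(g)$.

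(2) Put
\[ F'=\eta^{m(m+2)}/\bar g^{\,m+1}=\pm x^{-mN}\xi^{m(m+2)}/g^{m+1}.\]
Near $C$, the quotient $F'/h$ equals $a^{m(m+1)}b^m$ up to a unit. Also $w_0(F')=0$. So $h_1$ is a frame and a unit in $\cO_2(0)$, and
\[ \bar h_1=1+(F'-1)/y.\]
We have $u_\sigma(F'/y)=m(\sigma-m-1)-1$, which is zero for the stated $\sigma$. Every nonconstant monomial $x^{-i}y^{-l}$ of $\eta$ or $\bar g$ has $i\geq1$ and $l\leq(m+2)i$. Its $w_{-1/2}$-weight is therefore at least $\frac12=w_{-1/2}(y)$. This proves the statement about the type.

The number $c_\nu(h_1)$ is the coefficient of $x^{-1}y^{-m-1}$ in $F'$. By Proposition~\ref{prop-g}(1) it equals $(-1)^mm(m+2)$.
\end{proof}

Let $H$ be one of these frames, and write $c_\nu(H)=(-1)^m\lambda$. Define
\begin{equation}\label{eq-zeta0}
\zeta_H=g^{q/m}H^{p-(m+2)q}.
\end{equation}
This frame has $e=(q,p)$. By \eqref{eq-pq} we have $c_\nu(\zeta_H)=(-1)^mq\big(\frac1m-\frac{\lambda\tau}{1+\tau}\big)$. Thus
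\begin{equation}\label{eq-zero}
c_\nu(\zeta_{H_0})=0\iff\tau=\frac1{m^2-1},\qquad c_\nu(\zeta_{h_1})=0\iff\tau=\frac1{(m+1)N}.
\end{equation}

\begin{lemma}\label{lem-functions}
Let $\sigma\geq m$, and suppose that there is a frame $H$ of type $(\sigma,\tau,0)$ with $e(H)=(0,1)$. Let $(i,j)$ be a $0$-overlap, and put $l=\ce{\theta_0j}$. Then there is $\Phi\in\cO_1(\sigma,0)\cap\cO_2(\tau)$ such that:
\begin{enumerate}
\item Near $C$, $\Phi$ equals $a^ib^j$ times a unit.
\item The $w_0$-initial form of $\Phi$ is $\chi^{[j,l]}$ times a power series in $\chi^\nu$ with nonzero constant term.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_1=x^{-N}\xi^{m+2}H^{-m(m+2)}$ and $F_2=H^N/g$. The following table gives $F,F_1,F_2$ up to a unit near $C$, then up to a unit of $\cO_1(\sigma,0)$, and then their $w_\tau$-weights.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
F & a^{m^2-1}b^m & \chi^{[m,1]}\eta^N & (m^2-1)\tau-1\\
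F_1 & a^{m+1}b & \chi^{[1,-1]}\eta^{m+2} & (m+1)\tau\\
F_2 & 1 & \chi^{[0,1]} & 0
\end{array}\]
Let $r=\max\big(0,j-\fl{i/(m+1)}\big)$ and $d=i-(m+1)(j-r)$. Then $d\geq0$ and $r\leq j$. Also $r\leq\tau i$, because $j\leq\phi_2(i)$. Define
\[ \Phi=F^r\,F_1^{\,j-mr}\,F_2^{\,l+j-(m+1)r}\,\delta^d.\]
The table gives (1). The $w_0$-initial form of $\eta$ is $1$. That of $g$ is a polynomial of degree $m$ in $\chi^{-\nu}$, so that of $\delta$ is a power series in $\chi^\nu$ with constant term $1$. This gives (2), and hence $w_0(\Phi)\geq0$.

The first three factors of $\Phi$ contain $\xi$ to the power $i+j-d\geq0$. So $\Phi$ is an element of $k[x^{\pm1},y]$ times powers of $g$ and $H$. It remains to note that
\[ u_\sigma(\Phi)\geq\sigma j-l-i\geq0,\qquad w_\tau(\Phi)\geq\tau i-r\geq0.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm-main2}.}

We show that the good pairs with $\tau\geq0$ are exactly the listed ones. Write
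\[ M=M_\tau,\qquad\theta=\theta_\tau,\qquad\phi_1=\phi_1^\tau,\qquad I=mN-m-1=(m+1)(m^2-2)+1.\]

We need two facts about lattice points. The vectors $[m,1]$ and $\nu$ form a basis of $\ZZ^2$. Hence
\begin{equation}\label{eq-farey1}
j/m<l<\theta_0j\quad\text{implies}\quad j>N.
\end{equation}
The vectors $\nu$ and $[m^2-1,m]$ also form a basis. A lattice point $[j,l]$ with $\theta_0j\leq l<\theta j$ equals $\alpha\nu+\beta[m^2-1,m]$ for integers $0\leq\beta<\tau\alpha$. Here
\begin{equation}\label{eq-farey2}
\beta=Nl-(m+1)j\qquad\text{and}\qquad j>\beta M/\tau.
\end{equation}

\subsection{The listed pairs are good.}

By Lemma~\ref{lem-good} we may assume in each case that $\sigma=\sigma_0$.

\medskip\noindent\emph{The half-lines} (L1)--(L3).
For the pairs $(1,1)$, $(1,2)$, $(m,0)$ and $\big(m,\frac1{m^2-1}\big)$, apply Lemma~\ref{lem-good} to $g_1$, $g_2$, $g$ and $g^m/H_0$ respectively. The last polynomial has the triangle and multiplicity of the special negative curves of \cite{GGK4}.

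Let $m=2$ and $\tau\geq2$. Then $g_1$ and $g_2$ have type $(\sigma,\tau,1)$, and $\theta_1=\frac58$. Every fraction in $[\frac58,\frac23)$ has denominator at least $8$. So Proposition~\ref{prop-lift} applies with $J=8$ to a suitable product of powers of $g_1$ and $g_2$. For $\tau=\frac73$ take $g_2^2/g_1$, which has $e=(10,33)$ and $\mu=18$. Every gap has $i\geq1$, so none has $j\geq8$ and $i+j<9$. Thus $(1,\frac73)$ is good. Let $g_3$ be the resulting frame of type $(1,\frac73,\frac73)$. It defines the curve of multiplicity $18$ on $\PP(5,33,49)$ found by Kurano and Matsuoka \cite{KuranoMatsuoka}.

\medskip\noindent\emph{The quadrants} (Q1$'$).
By the previous paragraph, it suffices to exclude gaps of level at least $8$. If $\tau\geq3$, then $\phi_1(j)\geq\fl{j/3}$ and $\phi_2(i)\geq3i$, so there are no gaps. In the remaining cases we have lower bounds $\psi_1\leq\phi_1$ and $\psi_2\leq\phi_2$ as follows.
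\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\sigma&\tau&\psi_1(j)&\psi_2(i)&\psi_2(i)+1,\ \ 3\leq i\leq8\\ \hline
\frac98&[2,\frac52]&\fl{\frac j8}+\fl{\frac{9j}{25}}&\fl{\frac{7i}3}&8,10,12,15,17,19\\
\frac{12}{11}&[\frac73,\frac52]&\fl{\frac j{11}}+\fl{\frac{9j}{25}}&\fl{\frac{7i}3}+\fl{\frac i3}&9,11,13,17,19,21\\
1&[\frac52,3]&\fl{\frac{5j}{14}}&\fl{\frac{5i}2}+\fl{\frac i3}&9,12,14,18,20,23
\end{array}\]
In each row $\psi_1(8)\geq2$, which excludes $i\leq2$. The last column shows that $\psi_1(\psi_2(i)+1)\geq i$ for $3\leq i\leq8$. This extends to all $i\geq3$, because $\psi_1$ is superadditive, $\psi_2(i+6)=\psi_2(i)+\psi_2(6)$ and $\psi_1(\psi_2(6))=6$. So there is no gap with $i\geq3$.

\medskip
In the next five cases we fix $j\geq1$ and put
\[ r=\ce{\theta j}-1<\frac{mj}{m^2-1},\qquad i=\phi_1(j)+1=\fl{\sigma j}-r.\]
There is no gap of level $j$ if $\phi_2(i)\geq j$.

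\medskip\noindent\emph{The quadrant} (Q1).
Here $m\geq3$ and $i=j-r$. We may assume that $r\geq1$. Put $d=\ce{r/m}-1$. From $i>r(m-1)-r/m$ we get
\[ i\geq r(m-1)-d\geq d(m^2-m-1)\geq d(m+1).\]
Hence $\phi_2(i)\geq i+\fl{i/(m-1)}+d\geq i+r=j$.

\medskip\noindent\emph{The quadrant} (Q2).
Here $i=j-d$ with $d=r-\fl{j/m}$. We may assume that $d\geq1$. From $d<\frac j{m(m^2-1)}+\frac{m-1}m$ we get
\[ j\geq(m^2-1)(md-m+1)+1\geq(m+2)d.\]
So $i\geq(m+1)d$ and $\phi_2(i)\geq i+d=j$.

\medskip\noindent\emph{The quadrants} (Q3).
Here $m\geq3$ and $i=cj-r\geq2j-r\geq(m+1)r$. Hence $\phi_2(i)\geq\fl{i/c}+r\geq j$.

\medskip\noindent\emph{The quadrant} (Q7).
By (L3) we may assume that $\tau>0$. Here $i=(m+1)j-d$, where $d=r-\fl{\theta_0j}$ and $0\leq d\leq j$. It suffices to show that $\tau i\geq d$. If $d\geq1$, apply \eqref{eq-farey2} to $[j,r]$. This point has $\beta\geq d$, so $\tau i\geq\tau j>d$.

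\medskip\noindent\emph{The quadrant} (Q6) \emph{and the half-line} (L4).
We may assume that $\tau<1/N$, since the other pairs lie in the quadrant (Q5) with $c=m$, treated below. Here $i=(m+1)j-d$ with $d=r-\fl{j/m}\geq0$. Again it suffices to show that $\tau i\geq d$. If $d\geq1$, then
\[ m(d-1)+1\leq mr-j<\frac{(1+\tau)j}M<\frac j{N-1}.\]
Therefore $j\geq N+m(N-1)(d-1)\geq Nd+3(d-1)$. It follows that $i\geq d((m+1)N-1)$, so there are no gaps in (Q6).

If moreover $j>N$, then $j\geq(N+1)d$ and $i\geq d(m+1)N$. So on (L4) there are no gaps of level greater than $N$. By \eqref{eq-farey1} and the description of lattice points preceding \eqref{eq-farey2}, the only point of level at most $N$ in $K_1(\sigma,-\frac12)\setminus K_1(\sigma,\tau)$ is $\nu$. By \eqref{eq-zero} we have $c_\nu(\zeta_{h_1})=0$. Hence Proposition~\ref{prop-lift} applies to $\zeta_{h_1}$ with $J=N+1$.

\medskip\noindent\emph{The quadrants} (Q4) \emph{and} (Q5).
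Take $H=H_0$ for (Q4) and $H=H_c$ for (Q5). This frame has type $(\sigma,\tau,0)$.

We first check that $(i,N)$ is a $0$-overlap for $i=\phi_1^0(N)$. In (Q4) we have $i=I+c$, so $\phi_2(i)\geq(m+1)+(m^2-2)=N$. In (Q5) we have $i=(m+1)(m^2-2+c)$, so $\phi_2(i)\geq m+(m^2-2+c)\geq N$.

Let $\Phi$ be the function given by Lemma~\ref{lem-functions} for this overlap. Keeping only the terms on the ray through $\nu$ defines a homomorphism $\cO_1(\sigma,0)\to k[[\chi^\nu]]$, which sends $\Phi$ to a uniformizer. We can therefore multiply $\zeta_H$ by a polynomial in $\Phi$ with constant term $1$ so as to remove all nonconstant terms of level at most $M/\tau$ on this ray. By \eqref{eq-farey2}, every remaining term outside $K_1(\sigma,\tau)$ has level greater than $M/\tau$. By Proposition~\ref{prop-lift}, it suffices to exclude gaps of level greater than $M/\tau$.

Put
\[\kappa_1=\sigma-\theta,\qquad\kappa_2=\tau+\frac1{m+1},\qquad\Lambda=M(\kappa_1\kappa_2-1).\]
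A gap $(i,j)$ satisfies $i>\kappa_1j-1$ and $\kappa_2i<j+\frac m{m+1}$. Hence $\Lambda j<M(1+\tau)$. If $\sigma=m$, then $i>\kappa_1j$, and so $\Lambda j<Mm/(m+1)$. It is therefore enough to prove that
\begin{equation}\label{eq-goal}
\Lambda\geq\frac{m\tau}{m+1}\ \text{ if }\sigma=m,\qquad\Lambda\geq\tau(1+\tau)\ \text{ otherwise.}
\end{equation}
Expanding the definition gives
\begin{multline}\label{eq-Lambda}
(m+1)\Lambda=(m+1)(I\tau-m-1)+1-N\tau+(m+1)(m^3-2m)\tau^2\\
+(\sigma-m)M\big((m+1)\tau+1\big).
\end{multline}

In (Q4) we have $(\sigma-m)M\geq c$ and $(I+c)\tau\geq m+1$. Hence
\[ (m+1)\Lambda\geq1+c-N\tau+(m+1)(m^3-2m)\tau^2.\]
For $c=0$ we need
\[ 1-(N+m)\tau+(m+1)(m^3-2m)\tau^2\geq0.\]
This quadratic has negative discriminant when $m\geq3$. When $m=2$ it equals $(3\tau-1)(4\tau-1)$, and $\tau\geq\frac37$. For $c\geq1$ it suffices that
\[ 2-m(m+2)\tau+(m+1)(m^3-2m-1)\tau^2\geq0,\]
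and this quadratic has negative discriminant for all $m\geq2$.

In (Q5), formula \eqref{eq-Lambda} shows that $\Lambda-\tau(1+\tau)$ increases with $\tau\geq0$. So we may take $\tau=1/(m^2-1+c)\leq1/m^2$. Then $\kappa_1=\frac1{m\tau}-\frac{1+\tau}{mM}$, and
\[ m(m+1)\big(\Lambda-\tau(1+\tau)\big)=cM-(1+\tau)\big(1+(m+1)^2\tau\big)\geq5-\tfrac54\cdot\tfrac{13}4>0.\]
This proves \eqref{eq-goal}. All listed pairs are therefore good.

\subsection{The other pairs are not good.}

Going through the list in order of increasing $\sigma$, we see that an unlisted pair with $\tau\geq0$ lies in one of the following regions.
\begin{enumerate}
\item[(a)] $\sigma<m$ and $\fl\sigma\tau<1$.
\item[(b)] $1\leq\sigma<1+\frac1m$ and $1\leq\tau<\frac m{m-1}$, with $\tau\neq1$ if $m$ is even.
\item[(c)] $m=2$, $1\leq\sigma<\frac98$ and $2<\tau<\frac73$.
\item[(d)] $m=2$, $1\leq\sigma<\frac{12}{11}$ and $\frac73<\tau<\frac52$.
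\item[(e)] $0\leq c=\fl{m(\sigma-m)}\leq m$ and $0<\tau<\frac1{m^2-1+c}$.
\item[(f)] $m+1+\frac1m\leq\sigma<m+1+\theta_0$ and $0<\tau<\frac1{(m+1)N-1}$, with $\tau\neq\frac1{(m+1)N}$.
\item[(g)] $0\leq c=\fl{N(\sigma-m)}<m$ and $\frac1{m^2-1}<\tau<\frac{m+1}{I+c}$.
\end{enumerate}
In each region we assume that the pair is good and derive a contradiction.

\medskip\noindent\emph{Region} (a).
Put $c=\fl\sigma<m$. Take $\zeta$ from Lemma~\ref{lem-good} and write $e(\zeta)=(q,p)$, so that $q>0$. Form $Z$ as in \eqref{eq-Z}, scaled to equal $1$ on $D_1\cup C\cup D_2$. Then $Z\in\cO_2(\tau)$.

Let $W_0=(-1)^{m+1}x^my^{m+1}$. The level one part of $\xi_{m+1}$ is $xy(W_0-m-2)$, and $\bar h$ has no term of level one. The monomials of level one in $\bar\zeta$ have exponents $[1,l]$ with $1\leq l\leq c+1$. So $n_1(Z-1)=1$, and the $n_1$-initial form of $Z-1$ is
\begin{equation}\label{eq-levelone}
\frac qm\,xy\,W_0^{-c-1}\big(W_0^{c+2}-(m+2)W_0^{c+1}+\cdots\big),
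\end{equation}
where the last factor is a polynomial in $W_0$.

Let $i=n_2(Z-1)$, and let $n$ be the order of $Z-1$ along $C$. By \eqref{eq-leading} and the proof of Lemma~\ref{lem-overlap}, we have $i+1\leq n\leq i+\phi_2(i)$. Since $\phi_2(c)=0$, this forces $i>c$ and $n\geq c+2$. So the last factor in \eqref{eq-levelone} equals $(W_0-1)^{c+2}$. Comparing coefficients gives $c=m$, a contradiction.

\medskip\noindent\emph{Regions} (b)--(e).
We use the following data.
\[\begin{array}{c|cccc}
 & \rho & z & \zeta' & \zeta''\\ \hline
\text{(b)} & -1 & [m,1] & h & g_1\\
\text{(c)} & 1 & [8,5]=(-2,-7) & g_1 & g_2\\
\text{(d)} & 2 & [11,7]=(-3,-10) & g_2 & g_3\\
\text{(e)} & -1 & [m,1] & h & g
\end{array}\]
In each row, $z$ is the primitive vector on the ray $w_\rho=0$ of $K_1(\sigma,\rho)$, so it is indecomposable. Both frames have type $(\sigma,\tau,\rho)$, and
\[ c_z(\zeta')\neq0,\qquad c_z(\zeta'')=0,\qquad w_\tau(e(\zeta''))\neq0.\]
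Hence some product of powers of $\zeta'$ and $\zeta''$ satisfies the hypothesis of Lemma~\ref{lem-obstruction}. We obtain a $\rho$-overlap $(i,j)$ with $1\leq j\leq n_1(z)$, and we show that none exists.

In (b) we have $i\leq\phi_1^{-1}(j)=j-1\leq m-1$, so $\phi_2(i)=i<j$.

In (c) we have $i\leq3j/8\leq3$. For $i=0,1,2,3$ this forces $j\geq1,3,6,8$, whereas $\phi_2(i)=0,2,4,7$.

In (d) we have $i\leq4j/11\leq4$. For $i=0,1,2,3,4$ this forces $j\geq1,3,6,9,11$, whereas $\phi_2(i)=0,2,4,8,10$.

In (e) we have $i\leq\fl{\sigma j}-1$. So $i\leq m^2-1+c$ and $i<(m+1)j$. Thus $\tau i<1$ and $\phi_2(i)<j$.

\medskip\noindent\emph{Region} (f).
By \eqref{eq-zero}, Lemma~\ref{lem-obstruction} applies to $\zeta_{h_1}$ with $\rho=-\frac12$ and $z=\nu$. It gives a $\rho$-overlap with $1\leq j\leq N$. By \eqref{eq-farey1} we have $i\leq(\sigma-\theta_0)j<(m+1)j$. So $i\leq(m+1)N-1$ and $\tau i<1$. Hence $\phi_2(i)<j$, a contradiction.

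\medskip\noindent\emph{Region} (g).
By \eqref{eq-zero}, Lemma~\ref{lem-obstruction} applies to $\zeta_{H_0}$ with $\rho=0$ and $z=\nu$. So there is a function $Z\in\cO_1(\sigma,0)\cap\cO_2(\tau)$ that is regular near $C$, vanishes on $C$, and contains $\chi^\nu$. By Lemma~\ref{lem-overlap}, the order $n$ of any such function along $C$ satisfies
\[ n\leq N+\phi_1^0(N)=N+I+c.\]
Choose $Z$ with $n$ maximal.

Let $a^ib^j$ occur in the leading form of $Z$. Then $(i,j)$ is a $0$-overlap, and $j\geq1$ because $n\geq1$. If $j\geq N$, then $i\leq I+c$, and
\[ \phi_2(i)\leq\phi_2(I+c)\leq m+(m^2-2)<N.\]
This is impossible, so $1\leq j<N$. In particular $\theta_0j$ is not an integer.

The function $\Phi$ given by Lemma~\ref{lem-functions} for $(i,j)$ therefore has $w_0(\Phi)>0$, and it does not contain $\chi^\nu$. Subtracting a linear combination of these functions from $Z$ removes its leading form and preserves the coefficient of $\chi^\nu$. This contradicts the maximality of $n$, and completes the proof of Theorem~\ref{thm-main2}.\qed

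\begin{remark}
With $\kappa_1$ and $\kappa_2$ as above, a direct computation gives
\[ 2\Area\Delta(\sigma,\tau)=m^2-\frac{\kappa_1\kappa_2-1}{(\kappa_1+1)(\kappa_2+1)}.\]
It follows that $C\cdot C<0$ on the whole half-line (L4). So for every $m\geq2$ the family contains a segment of MDS with non-MDS on both sides of it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cutkosky}
Steven~Dale Cutkosky.
\newblock Symbolic algebras of monomial primes.
\newblock {\em J. Reine Angew. Math.}, 416:71--89, 1991.

\bibitem{GGK1}
Javier Gonz\'alez Anaya, Jos\'e~Luis Gonz\'alez, and Kalle Karu.
\newblock On a family of negative curves.
\newblock {\em arXiv: 1712.04635}.

\bibitem{GGK2}
Javier Gonz\'alez Anaya, Jos\'e~Luis Gonz\'alez, and Kalle Karu.
\newblock Constructing non-Mori Dream Spaces from negative curves.
\newblock {\em arXiv: 1810.00508}.

\bibitem{GGK3}
Javier Gonz\'alez Anaya, Jos\'e~Luis Gonz\'alez, and Kalle Karu.
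\newblock Curves generating extremal rays in blowups of weighted projective planes.
\newblock {\em arXiv: 2002.07123}.

\bibitem{GGK4}
Javier Gonz\'alez Anaya, Jos\'e~Luis Gonz\'alez, and Kalle Karu.
\newblock The geography of negative curves.
\newblock {\em arXiv: 2104.03950}.

\bibitem{HuKeel}
Yi~Hu and Sean Keel.
\newblock Mori dream spaces and GIT.
\newblock {\em Michigan Math. J.}, 48:331--348, 2000.

\bibitem{InagawaKurano}
Taro Inagawa and Kazuhiko Kurano.
\newblock Some necessary and sufficient condition for finite generation of symbolic Rees rings.
\newblock {\em arXiv: 2204.01889}.

\bibitem{Kurano1}
Kazuhiko Kurano.
\newblock Infinitely generated symbolic Rees rings of positive characteristic.
\newblock {\em arXiv: 2508.04127}.

\bibitem{Kurano2}
Kazuhiko Kurano.
\newblock Symbolic Rees algebras of space monomial primes of degree 5.
\newblock {\em arXiv: 2601.15692}.

\bibitem{KuranoMatsuoka}
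Kazuhiko Kurano and Naoyuki Matsuoka.
\newblock On finite generation of symbolic Rees rings of space monomial curves and existence of negative curves.
\newblock {\em arXiv: 0801.3896}.

\bibitem{KuranoNishida}
Kazuhiko Kurano and Koji Nishida.
\newblock Infinitely generated symbolic Rees rings of space monomial curves having negative curves.
\newblock {\em arXiv: 1705.09865}.

\bibitem{Srinivasan}
Hema Srinivasan.
\newblock On finite generation of symbolic algebras of monomial primes.
\newblock {\em Comm. Algebra}, 19(9):2557--2564, 1991.

\end{thebibliography}

\end{document}
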